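\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Finite quotients of nilpotent orbit closures]
{Terminalizations of finite quotients of nilpotent orbit closures in type A: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy, Feigin and Shlykov proved that dividing by a finite group of inner automorphisms matches the projective symplectic resolutions of a non-minimal nilpotent orbit closure of type A with the $\Q$-factorial terminalizations of its quotient. We give a short proof, using linear algebra on flags and textbook birational geometry. It needs no Cox rings, Mori dream spaces or variation of GIT, and it does not assume the classification of the symplectic resolutions.
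\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nilpotent orbit closures of type $\mathsf{A}$ are among the best understood symplectic singularities. They are normal by Kraft--Procesi \cite{KP}. Their projective symplectic resolutions are cotangent bundles of flag varieties by Fu \cite{Fu}, and the flops between these resolutions were described by Namikawa \cite{N1,N2,N3}. Recently Bellamy, Feigin and Shlykov \cite{BFS} determined how this picture behaves on dividing by a finite group of inner automorphisms. The purpose of this note is to give an elementary proof of their theorem.

\subsection*{Main result}

Let $G=GL_n(\C)$, let $\mathcal{O}\subset\mathfrak{sl}_n$ be a nilpotent orbit, and put $Y=\overline{\mathcal{O}}$. Let $\Gamma\subset G$ be a finite subgroup containing no scalar matrix other than the identity.

\begin{theorem}[Bellamy--Feigin--Shlykov]\label{thm:main}
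Suppose that $\mathcal{O}$ is neither zero nor minimal. Up to isomorphism over $Y$ there are finitely many projective symplectic resolutions $X\to Y$, and the action of $\Gamma$ lifts uniquely to each. The assignment
\[
(X\to Y)\longmapsto (X/\Gamma\to Y/\Gamma)
\]
is a bijection from their isomorphism classes to the isomorphism classes, over $Y/\Gamma$, of $\Q$-factorial terminalizations of $Y/\Gamma$.
\end{theorem}

The proof in \cite{BFS} shows that $X/\Gamma$ is a relative Mori dream space, computes its Cox ring, and compares GIT fans. It depends on the finite generation theorem of Birkar--Cascini--Hacon--McKernan, on a theorem lifting group actions to terminalizations, and on Fu's classification. We use none of these.

Instead we follow a single divisor. An ample divisor on a $\Q$-factorial terminalization $Z$ of $Y/\Gamma$ gives a line bundle on the cotangent bundle of a flag variety, and so a list of integers. Exchanging a kernel and an image transposes two neighbours in this list, and in this way the list can be sorted (Proposition~\ref{prop:sort}). The resulting line bundle is globally generated on some resolution $X$, and this forces $Z=X/\Gamma$ (Proposition~\ref{prop:all}). Taking $\Gamma=1$ classifies the resolutions of $Y$. Apart from classical descriptions of $Y$ and of flag varieties, the inputs are the four standard facts in Section~\ref{sec:prelim}.

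The closest earlier argument is Namikawa's, for $\Gamma=1$. The method of transporting an ample divisor through flops is explained in \cite[(P.2)]{N3}. The exchange of kernel and image is the stratified Mukai flop of \cite[Lemmas 3.1 and 4.1]{N1}, and Proposition~\ref{prop:sort} is a concrete type $\mathsf{A}$ form of \cite[Theorem 4.1(iii)]{N2}; we prove it from scratch. Our observation is that this method still works when the ample divisor comes from a model of the quotient. The reduction of terminality to counting pairs of distinct eigenvalues is taken from \cite{BFS}, but we replace the case analysis there by a remark about cycles in a graph.

\section{Preliminaries}\label{sec:prelim}

Varieties are irreducible and quasi-projective over $\C$.

\subsection{Terminalizations}

Let $T$ be a normal variety with $K_T$ $\Q$-Cartier. A \emph{$\Q$-factorial terminalization} of $T$ is a projective birational morphism $f\colon Z\to T$ such that $Z$ is normal, $\Q$-factorial and terminal, and $K_Z=f^*K_T$. A projective symplectic resolution is an example, since the top exterior power of a symplectic form vanishes nowhere. We always identify $\C(Z)$ with $\C(T)$ through $f$.

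\begin{enumerate}
\item[(A)] A projective birational morphism onto a normal $\Q$-factorial variety is an isomorphism if it contracts no divisor \cite[Corollary 2.63]{KM}.
\item[(B)] The birational map over $T$ between two $\Q$-factorial terminalizations of $T$ is an isomorphism in codimension one \cite[Corollary 3.54]{KM}. Indeed, by crepancy and terminality, the prime divisors on either one are exactly the divisors over $T$ of discrepancy zero.
\end{enumerate}

The definition in \cite{BFS} also asks that $f_*\mathcal{O}_Z=\mathcal{O}_T$ and that $f$ be an isomorphism over $T_{\mathrm{reg}}$. The first condition follows from normality, and the second from (B) and (A) applied over $T_{\mathrm{reg}}$.

\subsection{Quotient varieties}

Let a finite group $\Gamma$ act faithfully on a smooth variety $M$, with quotient map $\pi\colon M\to M/\Gamma$. On Weil divisors, $\pi^*$ and $\pi_*$ preserve effectivity and linear equivalence, and $\pi_*\pi^*D=|\Gamma|D$. If $\gamma\in\Gamma$ fixes $p$, write its eigenvalues on $T_pM$ as $\exp(2\pi\sqrt{-1}\,t_j)$ with $0\le t_j<1$. The \emph{age} of $\gamma$ at $p$ is $\sum_j t_j$.

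\begin{enumerate}
\item[(C)] The normal variety $M/\Gamma$ is $\Q$-factorial \cite[Lemma 5.16]{KM}.
\item[(D)] If every $\gamma\ne1$ has age greater than $1$ at each of its fixed points, then $M/\Gamma$ is terminal. This is the Reid--Tai criterion \cite[Theorem 3.21]{Ko}, applied to the linearized action of each stabilizer.
\end{enumerate}

\section{Birational geometry of Springer resolutions}\label{sec:springer}

Let $\lambda$ be the Jordan type of $\mathcal{O}$. By an \emph{ordering} we mean a sequence $d=(d_1,\dots,d_r)$ listing the parts of the transposed partition $\lambda^t$ in some order. Let $F_d$ be the variety of flags $0=V_0\subset V_1\subset\dots\subset V_r=\C^n$ with $\dim V_i/V_{i-1}=d_i$, and put
\[
X_d=T^*F_d=\{(V_\bullet,x)\in F_d\times\mathfrak{sl}_n \mid xV_i\subset V_{i-1}\text{ for all }i\}.
\]
The variety $Y$ is normal \cite{KP}, and it is classical that $(V_\bullet,x)\mapsto x$ is a $G$-equivariant projective symplectic resolution $X_d\to Y$; see \cite{He} or \cite[Theorem 2.6]{N1}.

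Write $E_i=V_i/V_{i-1}$ for the tautological subquotient bundles on $X_d$. Since $X_d$ is a vector bundle over $F_d$, every line bundle on it has the form
\[
L_d(a)=\bigotimes_{i=1}^{r}(\det E_i)^{a_i}\;\cong\;\bigotimes_{i=1}^{r-1}(\det V_i^*)^{a_{i+1}-a_i},\qquad a\in\Z^r.
\]
Each $V_i^*$ is a quotient of a trivial bundle. Hence $L_d(a)$ is globally generated if $a_1\le\dots\le a_r$.

\begin{proposition}\label{prop:sort}
Let $L$ be a line bundle on $X_d$ whose base locus contains no divisor. Then there is an ordering $e$ such that the birational map $X_d\dashrightarrow X_e$ over $Y$ is an isomorphism in codimension one and takes $L$ to a globally generated line bundle.
\end{proposition}

\begin{proof}
Write $L=L_d(a)$. We use induction on the number of inversions of $a$, that is, of pairs $j<k$ with $a_j>a_k$. If there are none, take $e=d$. Otherwise choose $i$ with $a_i>a_{i+1}$.

At a point $(V_\bullet,x)$, let $\bar x$ be the endomorphism of $W=V_{i+1}/V_{i-1}$ induced by $x$. If $x$ and the $V_j$ with $j\ne i$ are held fixed, the only condition on the $d_i$-dimensional subspace $E_i\subset W$ is
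\begin{equation}\label{eq:between}
\im\bar x\subset E_i\subset\ker\bar x.
\end{equation}
Let $\Delta\subset X_d$ be the locus where $\bar x$ has rank less than $\min(d_i,d_{i+1})$. Over a fixed flag, $x\mapsto\bar x$ is a linear surjection onto $\operatorname{Hom}(E_{i+1},E_i)$. So $\Delta$, like the locus of $d_i\times d_{i+1}$ matrices of non-maximal rank, is non-empty of codimension $|d_i-d_{i+1}|+1$.

\emph{Suppose that $d_i=d_{i+1}$}, so that $\Delta$ is a divisor. At a point of $\Delta$ both inclusions in \eqref{eq:between} are strict, and we may choose
\[
\im\bar x\subset S_-\subset E_i\subset S_+\subset\ker\bar x,\qquad \dim S_\pm=d_i\pm1.
\]
Moving $E_i$ between $S_-$ and $S_+$ gives a $\mathbb{P}^1$ in $X_d$ through this point. On it $\det E_i$ has degree $-1$, $\det E_{i+1}$ has degree $1$, and the other $E_j$ are trivial. So $L$ has degree $a_{i+1}-a_i<0$ there. Hence every section of $L$ vanishes on $\Delta$, contrary to the hypothesis.

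\emph{Thus $d_i\ne d_{i+1}$.} Let $d'$ and $a'$ be obtained from $d$ and $a$ by transposing the entries $i$ and $i+1$, and use primes for the corresponding objects on $X_{d'}$. Both $\Delta$ and $\Delta'$ have codimension at least two. We claim that there is an isomorphism
\[
X_d\setminus\Delta\;\cong\;X_{d'}\setminus\Delta'
\]
over $Y$ which takes $L_d(a)$ to $L_{d'}(a')$. We prove this for arbitrary $a$, so by symmetry we may assume $d_i<d_{i+1}$.

On both open sets $\bar x$ has constant rank $d_i$. By \eqref{eq:between}, we have $E_i=\im\bar x$ on the first and $E_i'=\ker\bar x$ on the second. Replacing $\im\bar x$ by $\ker\bar x$, and keeping $x$ and the other $V_j$, is therefore an isomorphism, whose inverse is the opposite replacement. Under it
\[
E'_{i+1}=W/\ker\bar x\;\cong\;\im\bar x=E_i.
\]
Since $\det E_i\otimes\det E_{i+1}\cong\det W\cong\det E'_i\otimes\det E'_{i+1}$, we also get $\det E_i'\cong\det E_{i+1}$. The other $E_j$ are unchanged, which proves the claim.

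Sections extend across subsets of codimension two, so the base locus of $L_{d'}(a')$ again contains no divisor. As $a'$ has one inversion fewer than $a$, the induction hypothesis applies.
\end{proof}

\section{Quotients of non-minimal orbit closures}

From now on $\mathcal{O}$ is neither zero nor minimal, that is, $\lambda^t\ne(n),(n-1,1)$. Hence every ordering satisfies
\begin{equation}\label{eq:nonmin}
r\ge3,\qquad\text{or}\qquad r=2\ \text{ and }\ d_1,d_2\ge2.
\end{equation}
We write $\pi_d\colon X_d\to X_d/\Gamma$ for the quotient map. The case $\Gamma=1$ is allowed.

\begin{lemma}\label{lem:age}
Let $\gamma\in\Gamma\setminus\{1\}$ fix $p=(V_\bullet,x)\in X_d$. Then $\gamma$ has age at least $2$ at $p$, and its fixed locus has codimension at least $4$ at $p$.
\end{lemma}

\begin{proof}
Choose a basis of $\C^n$ adapted to $V_\bullet$ and consisting of eigenvectors of $\gamma$, with eigenvalues $\xi_1,\dots,\xi_n$. The flag divides $\{1,\dots,n\}$ into blocks of sizes $d_1,\dots,d_r$. Form a graph by joining two indices whenever they lie in different blocks. The eigenvalues of $\gamma$ on $T_{V_\bullet}F_d$ are the $\xi_k/\xi_j$, one for each edge $j<k$, and $T_pX_d$ is an extension of this representation by its dual. So each edge contributes the two eigenvalues $(\xi_k/\xi_j)^{\pm1}$.

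Call an edge \emph{mixed} if $\xi_j\ne\xi_k$. If there are $N$ mixed edges, then the age is $N$ and the codimension is $2N$. The graph is connected and $\gamma$ is not scalar, so some edge is mixed. By \eqref{eq:nonmin} this edge lies on a triangle or on a $4$-cycle. On going round that cycle the eigenvalue cannot change exactly once. Hence $N\ge2$.
\end{proof}

\begin{proposition}\label{prop:terminal}
For every ordering $d$, the morphism $X_d/\Gamma\to Y/\Gamma$ is a $\Q$-factorial terminalization.
\end{proposition}

\begin{proof}
Both varieties are normal, with function field $\C(Y)^\Gamma$. The morphism is proper with quasi-projective source, so it is projective. By Lemma~\ref{lem:age} the action on $X_d$ is faithful, and (C) and (D) show that $X_d/\Gamma$ is $\Q$-factorial and terminal.

The same lemma shows that $\pi_d$ is \'etale in codimension one. The top exterior power of the symplectic form on $X_d$ is $\Gamma$-invariant and nowhere zero. It therefore descends to a rational top form whose divisor on $X_d/\Gamma$ is zero. Its divisor on $Y/\Gamma$ is the pushforward of this one, so it is zero too. Thus $K_{Y/\Gamma}$ is Cartier and the morphism is crepant.
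\end{proof}

\begin{proposition}\label{prop:all}
Every $\Q$-factorial terminalization $Z\to Y/\Gamma$ is isomorphic over $Y/\Gamma$ to $X_e/\Gamma$ for some ordering $e$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:terminal} and (B), each birational map $X_d/\Gamma\dashrightarrow Z$ is an isomorphism in codimension one. Choose a very ample divisor $H$ on $Z$, and let $D_d$ be its strict transform on $X_d/\Gamma$.

Fix one ordering $d$. The linear system $|\pi_d^*D_d|$ has no fixed component, since it contains the pullbacks of all members of $|H|$ and $\pi_d$ is finite. Let $e$ be the ordering that Proposition~\ref{prop:sort} provides for its line bundle. The map $X_d\dashrightarrow X_e$ is an isomorphism in codimension one and commutes with the rational maps to $Z$, so it takes $\pi_d^*D_d$ to $\pi_e^*D_e$. Writing $\pi=\pi_e$ and $D=D_e$, we conclude that $|\pi^*D|$ has no base points.

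We show that $\phi\colon X_e/\Gamma\dashrightarrow Z$ is regular at any given point $q$. Choose $B\in|\pi^*D|$ missing the finite set $\pi^{-1}(q)$. Then $\pi_*B\sim|\Gamma|D$ is effective and misses $q$. Its strict transform $H'\sim|\Gamma|H$ on $Z$ is ample, and $Z$ is projective over the affine variety $Y/\Gamma$, so $U=Z\setminus\Supp H'$ is affine. A function in $\C[U]$ has poles on $Z$ only along $H'$, and hence on $X_e/\Gamma$ only along $\pi_*B$. By normality it is regular at $q$. Applying this to generators of $\C[U]$ shows that $\phi$ is regular at $q$.

So $\phi$ is a birational morphism over $Y/\Gamma$. It is projective, because $X_e/\Gamma$ is projective over $Y/\Gamma$, and it contracts no divisor. Since $Z$ is $\Q$-factorial, $\phi$ is an isomorphism by (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:all} for the trivial group, every projective symplectic resolution of $Y$ is isomorphic to one of the finitely many $X_d$. In particular the action of $\Gamma$ lifts to it, and the lift is unique because the resolution is birational. The assignment $X\mapsto X/\Gamma$ is well defined by Proposition~\ref{prop:terminal} and surjective by Proposition~\ref{prop:all}.

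Finally, $X$ is the normalization of $X/\Gamma$ in the field $\C(Y)$. An isomorphism $X/\Gamma\cong X'/\Gamma$ over $Y/\Gamma$ is the identity on $\C(Y)^\Gamma$. It therefore lifts to an isomorphism $X\cong X'$ which is the identity on $\C(Y)$, that is, to an isomorphism over $Y$. So the assignment is injective.
\end{proof}

\begin{remark}
The comparison of Mori fans in \cite{BFS} now comes out as a consequence of the theorem. The bundles $L_d(a)$ are $G$-equivariant, so $\pi_d^*\pi_{d*}B=\sum_\gamma\gamma B\sim|\Gamma|B$ for every divisor $B$ on $X_d$. Hence
\[
\pi_d^*\colon\Pic(X_d/\Gamma)\otimes\Q\longrightarrow\Pic(X_d)\otimes\Q
\]
is an isomorphism, with inverse $|\Gamma|^{-1}\pi_{d*}$. These isomorphisms commute with strict transforms as $d$ varies, and they match the relative nef cones by the projection formula. On each side the Mori fan consists of the faces of the nef cones of all the $\Q$-factorial terminalizations, so the two fans correspond.
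\end{remark}

\end{document}
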